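# A short proof of energy concentration for the magnetic Ginzburg–Landau functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Dipasquale and Orlandi proved that critical points of the magnetic Ginzburg–Landau functional with energy $O(|\log\varepsilon|)$ concentrate on a stationary rectifiable varifold of codimension two. We give a short proof that uses only standard linear elliptic theory and Allard's rectifiability theorem. The lower density bound follows by multiplying one inequality over all scales, and Fubini's theorem replaces the compactness theory of Jacobians. We also recover the monotonicity formula and the Sobolev compactness theorem of the same authors.

## 1. Introduction

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge3$. Let $E\to M$ be a Hermitian line bundle with a smooth metric connection $D_0$. For a real $1$-form $A$, the connection $D=D_0-iA$ has curvature $-iF$, where $F=F_0+dA$. All inner products are real. For a section $u$ put

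$$
w=1-|u|^2,\qquad W=\frac{w^2}{4\varepsilon^2},\qquad e=\tfrac12|Du|^2+\tfrac12|F|^2+W,\qquad G_\varepsilon(u,A)=\int_Me .
$$

A *critical point* of $G_\varepsilon$ is a weak solution $(u,A)\in(W^{1,2}\cap L^\infty)\times W^{1,2}$ of

$$
D^*Du=\varepsilon^{-2}wu,\qquad d^*F=j:=\langle Du,iu\rangle. \tag{1}
$$

We prove the main theorem of [CDO].

**Theorem 1.** *Let $(u_\varepsilon,A_\varepsilon)$, $\varepsilon\to0$, be a sequence of critical points with $G_\varepsilon(u_\varepsilon,A_\varepsilon)\le\Lambda|\log\varepsilon|$. Along a subsequence,*

$$
\frac{e(u_\varepsilon,A_\varepsilon)}{|\log\varepsilon|}\,\mathrm{vol}_g\rightharpoonup^*\mu .
$$

*The measure $\mu$ satisfies $\mathcal H^{n-2}(\operatorname{spt}\mu)<\infty$, and it is the weight of a stationary rectifiable $(n-2)$-varifold in $M$.*

The other two main results of [CDO] appear below as formula (11) and Theorem 8.

### Previous work

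Without magnetic field, the corresponding theory is due to Lin–Rivière [LR] for $n=3$ and Bethuel–Brezis–Orlandi [BBO] for all $n$. Stern [St] treated closed manifolds. The key step is *clearing-out*, a logarithmic lower bound for the energy around a point where $|u|$ is small. Pigati and Stern [PS2] found its sharp form, using the original result as an input. Magnetic versions in Euclidean domains include [Ch] and the recent [DRY], which still follows the scheme of [BBO]. The self-dual scaling, which behaves differently, is treated in [PS1].

The only proof of Theorem 1 that I know of is the one in [CDO]. It adapts the scheme of [BBO] and also relies on the $\Gamma$-convergence theorem of [CDO′], which builds on [JS, ABO].

### What is new

The statements are those of [CDO]. The proof is simpler in four ways.

1. **Clearing-out is a product over all scales.** Let $\Phi(r)$ and $p(r)$ be the rescaled total and potential energies in a ball centred at a vortex. We prove
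$$\Phi(\theta r)\le\tfrac12\exp\big(Cp(r)+Cr^2\big)\,\Phi(r).$$
The sum of $p$ over all scales below $R$ is at most $C\Phi(R)$. Multiplying these inequalities therefore gives $\Phi(R)\ge c\log(R/\varepsilon)$. There is no smallness assumption, choice of a good radius, or optimisation of parameters.

2. **No $\Gamma$-convergence or Jacobian compactness is used.** Estimating $\iint W(x)e(y)\operatorname{dist}(x,y)^{2-n}$ in the two possible orders bounds the total vorticity. The non-magnetic analogue of this bound is obtained in [BBO] by a covering argument.

3. **One linear lemma gives both decay estimates.** We apply it to the gauge-invariant forms $F$ and $F+j$. It replaces the local Coulomb gauges, trace inequalities, intermediate monotonicity formula, six-term Hodge decomposition and Green form of [CDO].

4. **Integration by parts excludes diffuse energy.** No phase is lifted or estimated.

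Several ideas are borrowed. The modified current in §2, and the use of monotonicity to bound the Newtonian potential of $W$ and hence the $H^{-1}$ norm of the vorticity, come from [BBO]. The observation that elliptic decay of $F$ improves monotonicity comes from [CDO]. Lemma 4 is a form of Campanato's harmonic replacement. The Bochner and stress-energy identities are as in [PS1]. The final blow-up is that of Ambrosio–Soner [AS]. All these steps are proved below.

### Standard tools

Let $Q=d+d^*$, acting on forms of mixed degree, and let $\Delta=-d^*d$ on functions. Besides Sobolev inequalities and local elliptic regularity, we use the following.

* **Weitzenböck formula.** $Q^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is a smooth bundle endomorphism.
* **Mean value inequality** [GT, Theorem 9.20]. If $v\ge0$ and $\Delta v\ge-Cv$ in a small ball $B_r$, then $\sup_{B_{r/2}}v\le C'r^{-n}\int_{B_r}v$.
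* **$L^q$ theory on $M$** [Ta, Chapter 13]. For $1<q<\infty$ and $k\ge0$, the map $Q^2+1:W^{k+1,q}\to W^{k-1,q}$ is an isomorphism. Also $\|\alpha\|_{W^{k+1,q}}\le C\|Q\alpha\|_{W^{k,q}}$ if $\alpha$ is orthogonal to the harmonic forms.
* **Allard's rectifiability theorem** [Al, §5.5], [Si, Theorem 42.4]. A $k$-varifold in $\mathbb R^N$ with locally bounded first variation is rectifiable if its weight has positive $k$-density almost everywhere with respect to that weight. This applies to stationary varifolds in $M$, which have bounded mean curvature after an isometric embedding $M\subset\mathbb R^N$.

Positive constants $c,C$ depend only on $(M,g,D_0)$ unless stated otherwise. We write $\rho_x=\operatorname{dist}(x,\cdot)$. The radius $r_0<\min\{1,\frac12\operatorname{inj}M\}$ is small and depends only on $(M,g)$.

## 2. Consequences of the equations

In §§2–4 we fix one critical point. No energy bound is assumed.

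As usual, the solution is smooth in a gauge with $d^*A=0$ (cf. [PS1, Appendix]). Indeed, in this gauge $|Q^2A|\lesssim1+|A|+|D_0u|$ and $|D_0^*D_0u|\lesssim1+|A|^2+|A||D_0u|$, with constants depending on the solution. Suppose $A,D_0u\in L^q$ with $q\ge2$. Then $A\in W^{2,q}\subset L^s$ for finite $s>q$ with $1/s\ge1/q-2/n$. Hence $u\in W^{2,t}\cap L^\infty\subset W^{1,2t}$, where $1/t=1/q+1/s$. Iteration reaches every finite $q$, and Schauder theory gives smoothness.

Equation (1) and the splitting of $Du$ along $u$ and $iu$ give

$$
-\tfrac12\Delta w=|Du|^2-\varepsilon^{-2}w|u|^2, \tag{2}
$$

$$
|u|^2Du=\big(-\tfrac12dw+ij\big)u,\qquad |u|^2|Du|^2=\tfrac14|dw|^2+|j|^2. \tag{3}
$$

Evaluating (2) at a maximum of $|u|$ shows that $|u|\le1$. Thus $|j|\le|Du|$ and $|dw|\le2|Du|$.

**Lemma 2.** *If $\varepsilon\le1$, then $|Du|+|F|\le C/\varepsilon$.*

*Proof.* The form $F-F_0$ is exact and $QF=j$. The $L^q$ estimate with $q>n$ therefore gives $\|F\|_\infty\le C(1+\|Du\|_\infty)$. Commuting derivatives, with summation over repeated indices,

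$$
D_aD_aD_bu=-\varepsilon^{-2}D_b(wu)+\mathrm{Ric}_{ab}D_au-2iF_{ab}D_au+ij_bu .
$$

Hence $\frac12\Delta|Du|^2\ge-K|Du|^2$, where $K=C(\varepsilon^{-2}+\|Du\|_\infty)$. By (2),

$$
\tfrac12\Delta\big(|Du|^2+2K|u|^2\big)\ge K\big(|Du|^2-2\varepsilon^{-2}\big).
$$

At a maximum of $|Du|^2+2K|u|^2$ we thus have $|Du|^2\le2\varepsilon^{-2}$. It follows that $\|Du\|_\infty^2\le2\varepsilon^{-2}+2K\le C(\varepsilon^{-2}+\|Du\|_\infty)$, which proves the lemma. ∎

Assume $\varepsilon\le1$ for the rest of this section. Define the *vortex set* $Z=\{|u|^2\le\frac12\}$. On $Z$ we have $W\ge1/(16\varepsilon^2)$, so Lemma 2 gives

$$
e+|F|\le CW\qquad\text{on }Z. \tag{4}
$$

Fix a smooth function $h$ on $[0,1]$ with $h(t)=1/t$ for $t\ge\frac12$, and put

$$
\tilde\jmath=h(|u|^2)\,j,\qquad \omega=d\tilde\jmath+F,\qquad \beta=j-\tilde\jmath .
$$

Differentiating the definition of $j$ gives $(dj)_{ab}=2\langle iD_au,D_bu\rangle-|u|^2F_{ab}$. So $|\omega|\le CW$ on $Z$, by (4). Outside $Z$, the unit section $u/|u|$ satisfies $D(u/|u|)=i\tilde\jmath\,u/|u|$. Hence $d\tilde\jmath=-F$ and $\omega=0$ there. Since $h(1)=1$, we obtain the *London equation* in the form

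$$
dj+F=\omega+d\beta,\qquad |\omega|\le CW\mathbf 1_Z,\qquad |\beta|\le Cw|Du|\le C\sqrt W. \tag{5}
$$

**Lemma 3.** *For every smooth function $\chi$,*

$$
\int\chi^2e\le C\int\chi^2\big(|F|^2+|j|^2+W\mathbf 1_Z\big)+C\varepsilon^2\int W|d\chi|^2 .
$$

*Proof.* Testing (2) with $\chi^2w$ gives

$$
\int\chi^2\big(\tfrac12|dw|^2+4|u|^2W\big)=\int\chi^2w|Du|^2-\int\chi w\langle d\chi,dw\rangle .
$$

Outside $Z$ we have $w\le|u|^2$. So (3) and (4) give $w|Du|^2\le\frac14|dw|^2+|j|^2+CW\mathbf 1_Z$ everywhere. Also $|\chi w\langle d\chi,dw\rangle|\le\frac18\chi^2|dw|^2+8\varepsilon^2W|d\chi|^2$. Absorb the two terms in $|dw|^2$ into the left side. The lemma follows, because (3) and (4) also give

$$
e\le C\big(|F|^2+|j|^2+|dw|^2+|u|^2W+W\mathbf 1_Z\big).\qquad∎
$$

## 3. A linear lemma and monotonicity

In this section $\varepsilon>0$ is arbitrary, and constants depend only on $(M,g)$.

Let $B=B_r(x)$ with $r\le r_0$. For a form $\gamma$ put

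$$
\|\gamma\|_{-1,B}=\sup\Big\{\int\langle\gamma,\phi\rangle:\ \phi\text{ a smooth form compactly supported in }B,\ \|\nabla\phi\|_2\le1\Big\}.
$$

Poincaré's inequality, applied to $|\phi|$, gives $\|\phi\|_2\le Cr\|\nabla\phi\|_2$. Therefore

$$
\|\gamma\|_{-1,B}\le Cr\|\gamma\|_{L^2(B)},\qquad \|d\gamma\|_{-1,B}\le C\|\gamma\|_{L^2(B)}. \tag{6}
$$

**Lemma 4.** *For every smooth form $\alpha$ on $M$ and $0<\theta\le\frac12$,*

$$
\int_{B_{\theta r}}|\alpha|^2\le C\theta^n\int_{B_r}|\alpha|^2+C\|Q\alpha\|_{-1,B_r}^2 .
$$

*Proof.* For a test form $\phi$ in $B_r$, the Weitzenböck formula gives $\|\nabla\phi\|_2^2\le\|Q\phi\|_2^2+Cr^2\|\nabla\phi\|_2^2$. So $\|\nabla\phi\|_2\le2\|Q\phi\|_2$ if $r_0$ is small.

Let $\alpha_1$ be the orthogonal projection of $\alpha$ onto the closure in $L^2(B_r)$ of the forms $Q\phi$. Then

$$
\|\alpha_1\|_2=\sup_{\|Q\phi\|_2\le1}\int\langle\alpha,Q\phi\rangle\le2\|Q\alpha\|_{-1,B_r}.
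$$

The remainder $\alpha_2=\alpha-\alpha_1$ satisfies $Q\alpha_2=0$ and $\|\alpha_2\|_2\le\|\alpha\|_{L^2(B_r)}$. It is therefore smooth, with $\Delta|\alpha_2|^2\ge-C|\alpha_2|^2$. The mean value inequality gives $\int_{B_{\theta r}}|\alpha_2|^2\le C\theta^n\int_{B_r}|\alpha|^2$. ∎

The stress-energy tensor is $T_{ab}=e\,g_{ab}-\langle D_au,D_bu\rangle-F_{ac}F_{bc}$. Our convention is $|F|^2=\sum_{a<b}F_{ab}^2$. From (1) and $dF=0$,

$$
\nabla_a\langle D_au,D_bu\rangle=\nabla_b\big(\tfrac12|Du|^2+W\big)-j_aF_{ab},\qquad
\nabla_a(F_{ac}F_{bc})=\tfrac12\nabla_b|F|^2+j_aF_{ab}.
$$

These identities and the definition of $T$ give

$$
\operatorname{div}T=0,\qquad -e\,g\le T\le e\,g,\qquad \operatorname{tr}T=(n-2)e+2W-|F|^2. \tag{7}
$$

For balls centred at $x$, define

$$
\Phi(r)=\Phi_x(r)=r^{2-n}\int_{B_r}e,\qquad p(r)=r^{2-n}\int_{B_r}W,\qquad f(r)=r^{1-n}\int_{B_r}|F|^2 .
$$

The field $X=\nabla(\rho_x^2/2)$ has $\nabla X=g+O(\rho_x^2)$. Apply the divergence theorem to $T(X,\cdot)$ on $B_r$, use (7), and multiply by $r^{1-n}$. With $\nu$ the outer normal, the result is

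$$
\Phi'(r)\ge N(r)+\frac{2p(r)}r-f(r)-Cr\Phi(r),\qquad N(r):=r^{2-n}\int_{\partial B_r}\big(|D_\nu u|^2+|\iota_\nu F|^2\big). \tag{8}
$$

We will also use the following identity, valid for $v\ge0$ by Fubini's theorem:

$$
\int_{B_R}v\,\rho_x^{2-n}=R^{2-n}\int_{B_R}v+(n-2)\int_0^R\Big(r^{2-n}\int_{B_r}v\Big)\frac{dr}r. \tag{9}
$$

**Proposition 5.** *For $x\in M$ and $0<r\le R\le r_0$,*

$$
\Phi(r)+Rf(r)+\int_{B_R(x)}W\rho_x^{2-n}\le C\Phi(R). \tag{10}
$$

*Proof.* Let $\bar\Phi$ and $\bar f$ be the suprema of $\Phi$ and $f$ on $(0,R]$. They are finite because $e$ is bounded. Since $QF=j$, Lemma 4 and (6) give

$$
f(\theta r)\le C\theta f(r)+C\theta^{1-n}\,r\,\Phi(r).
$$

Fix $\theta\le\frac12$ with $C\theta\le\frac12$. On $[\theta R,R]$ we have $f\le C\Phi(R)/R$ directly. Thus $\bar f\le\frac12\bar f+CR\bar\Phi+C\Phi(R)/R$, that is,

$$
R\bar f\le C\Phi(R)+CR^2\bar\Phi .
$$

Integrating (8) from $r$ to $R$ now yields

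$$
\Phi(r)+2\int_r^Rp(s)\frac{ds}s\le C\Phi(R)+CR^2\bar\Phi .
$$

If $r_0$ is small, taking the supremum over $r$ gives $\bar\Phi\le C\Phi(R)$. The last two displays then bound $R\bar f$ and $\int_0^Rp(s)\,ds/s$ by $C\Phi(R)$. Finally, apply (9) with $v=W$. ∎

Inserting $f\le C\Phi(R)/R$ into (8) and integrating with an exponential factor gives, for large $C$,

$$
\exp(Cr^2)\,\Phi(r)+\int_r^R\exp(Cs^2)\Big(N(s)+\frac{2p(s)}s\Big)ds\le\exp(CR^2)\Big(1+C\,\frac{R-r}R\Big)\Phi(R). \tag{11}
$$

This is the monotonicity formula of [CDO], with their exponent $\alpha$ equal to $1$. Only (10) is used below.

## 4. The energy around a vortex

**Proposition 6.** *If $x\in Z$ and $\varepsilon\le R\le r_0$, then $\Phi_x(R)\ge c\log(R/\varepsilon)$.*

*Proof.* By Lemma 2, $w\ge\frac14$ on $B_{c\varepsilon}(x)$. Hence $\Phi(\varepsilon)\ge c$, and (10) gives

$$
\Phi(r)\ge c\qquad\text{for }\varepsilon\le r\le r_0. \tag{12}
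$$

*Step 1: the vorticity in $H^{-1}$.* Let $\varepsilon\le r\le r_0$ and $B=B_{r/3}(x)$. For $y\in B$ we have $B\subset B_{2r/3}(y)\subset B_r(x)$. So (10), applied at $y$, gives

$$
\int_BW\rho_y^{2-n}\le C\Phi(r).
$$

Use normal coordinates at $x$, in which $g$ is uniformly comparable to the Euclidean metric. Let $v$ be the Euclidean Newtonian potential of $W\mathbf 1_B$. The last display shows that $v\le C\Phi(r)$ on $B$, so

$$
\int_{\mathbb R^n}|\nabla v|^2\,dy=\int_BWv\,dy\le C\Phi(r)\int_BW .
$$

For a test form $\phi$ in $B$,

$$
\int_BW|\phi|\,dy=\int_B\nabla v\cdot\nabla|\phi|\,dy\le C\|\nabla v\|_2\|\nabla\phi\|_2 .
$$

Since $|\omega|\le CW$, we conclude that

$$
\|\omega\|_{-1,B}^2\le Cr^{n-2}p(r)\Phi(r). \tag{13}
$$

*Step 2: one scale.* Let $\alpha=F+j$, so that $|\alpha|^2=|F|^2+|j|^2\le2e$. We have $dF=0$, $d^*F=j$ and $d^*j=0$. Thus (5) gives

$$
Q\alpha=j-F+\omega+d\beta .
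$$

By (6), (13) and $|\beta|^2\le CW$,

$$
\|Q\alpha\|_{-1,B}^2\le Cr^{n-2}\big(r^2\Phi(r)+p(r)\Phi(r)+p(r)\big).
$$

Let $0<\theta\le\frac1{12}$ and suppose $\theta r\ge\varepsilon$. Apply Lemma 3 with a cutoff between $B_{\theta r}$ and $B_{2\theta r}$, and then Lemma 4 on $B$:

$$
\int_{B_{\theta r}}e\le C\int_{B_{2\theta r}}\big(|\alpha|^2+W\big)\le C\theta^n\int_{B_r}e+C\|Q\alpha\|_{-1,B}^2+Cr^{n-2}p(r).
$$

By (12), $p(r)\le Cp(r)\Phi(r)$. Dividing by $(\theta r)^{n-2}$, we get

$$
\Phi(\theta r)\le C\Big(\theta^2+\theta^{2-n}\big(p(r)+r^2\big)\Big)\Phi(r),
$$

with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta^2\le\frac12$. Since $1+t\le\exp t$,

$$
\Phi(\theta r)\le\tfrac12\exp\big(Cp(r)+Cr^2\big)\,\Phi(r)\qquad\text{for }\varepsilon/\theta\le r\le r_0. \tag{14}
$$

*Step 3: all scales.* Put $R_k=\theta^kR$, and let $m\ge0$ be the largest integer with $R_m\ge\varepsilon$. Summing a geometric series and using (10),

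$$
\sum_{k\ge0}p(R_k)=\int_{B_R}W\sum_{k:\,R_k>\rho_x}R_k^{2-n}\le C\int_{B_R}W\rho_x^{2-n}\le C\Phi(R).
$$

Also $\sum_kR_k^2\le C$. Multiply (14) over $r=R_0,\dots,R_{m-1}$ and use (12):

$$
c\le\Phi(R_m)\le C\,2^{-m}\exp\big(C\Phi(R)\big)\,\Phi(R).
$$

Taking logarithms gives $m+1\le C+C\Phi(R)$, which is at most $C\Phi(R)$ by (12). Since $\log(R/\varepsilon)\le(m+1)\log(1/\theta)$, the proposition follows. ∎

**Corollary 7.** *If $\varepsilon\le r_0^2$, then*

$$
\int_M|\omega|\le C\int_ZW\le C\Big(\frac{G_\varepsilon(u,A)}{|\log\varepsilon|}\Big)^2 .
$$

*Proof.* For $x\in Z$, identity (9) and Proposition 6 give

$$
\int_Me\,\rho_x^{2-n}\ge c\int_\varepsilon^{r_0}\log\frac r\varepsilon\,\frac{dr}r\ge c\,|\log\varepsilon|^2 .
$$

For every $y\in M$, (10) with $R=r_0$ gives $\int_MW\rho_y^{2-n}\le CG_\varepsilon$, since the kernel is bounded outside $B_{r_0}(y)$. By Fubini's theorem,

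$$
c\,|\log\varepsilon|^2\int_ZW\le\iint_{M\times M}\frac{W(x)\,e(y)}{\operatorname{dist}(x,y)^{n-2}}\le CG_\varepsilon^2 .\qquad∎
$$

## 5. Proof of Theorem 1

Write $L=|\log\varepsilon|$ and omit the index $\varepsilon$ where possible. From now on $C$ may depend on $\Lambda$. By (7), we can pass to a subsequence $\varepsilon_k$ along which

$$
L^{-1}e\,\mathrm{vol}_g\rightharpoonup^*\mu,\qquad L^{-1}T\,\mathrm{vol}_g\rightharpoonup^*P\mu ,
$$

where $P$ is a measurable field of symmetric endomorphisms with $-I\le P\le I$.

**Step 1: the curvature energy is negligible.** By (1) and (5),

$$
(Q^2+1)F=\omega+d\beta. \tag{15}
$$

Here $\|\omega\|_1\le C$ by Corollary 7, and $\|\beta\|_1\le C\|w\|_2\|Du\|_2\le C\varepsilon L$. Test (15) with $(Q^2+1)^{-1}\phi$, for a fixed smooth form $\phi$. This shows that $\int\langle F,\phi\rangle$ stays bounded, so $F/\sqrt L\to0$ in distributions.

On the other hand, the Weitzenböck formula gives $\|\nabla F\|_2^2\le\|j\|_2^2+C\|F\|_2^2\le CL$. So $F/\sqrt L$ is bounded in $W^{1,2}$, and Rellich's theorem yields

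$$
\|F\|_2^2=o(L). \tag{16}
$$

Passing to the limit in (7), we obtain

$$
\operatorname{tr}P\ge n-2\quad\mu\text{-a.e.},\qquad \int\langle P,\nabla X\rangle\,d\mu=0\quad\text{for every }C^1\text{ vector field }X. \tag{17}
$$

**Step 2: there is no energy away from the vortices.** Define the compact set

$$
\Sigma=\bigcap_k\overline{\bigcup_{l\ge k}Z_{\varepsilon_l}},
$$

and let $\chi\in C_c^\infty(M\setminus\Sigma)$. For small $\varepsilon$ the support of $\chi$ misses $Z$. On that support, $\tilde\jmath=j/|u|^2$ and $d\tilde\jmath=-F$. Integrating by parts and using (16),

$$
\int\chi^2\big(|j|^2+|F|^2\big)\le\int\chi^2\big(\langle\tilde\jmath,d^*F\rangle-\langle d\tilde\jmath,F\rangle\big)=\int\big\langle d(\chi^2)\wedge\tilde\jmath,F\big\rangle\le C_\chi\|j\|_2\|F\|_2=o(L).
$$

Lemma 3 now gives $\int\chi^2e=o(L)$. Hence $\operatorname{spt}\mu\subset\Sigma$.

**Step 3: density bounds.** Let $x\in\Sigma$ and $0<r\le r_0$. For infinitely many $\varepsilon$ there is a point $x_\varepsilon\in Z_\varepsilon\cap B_{r/4}(x)$. Apply Proposition 6 on $B_{r/2}(x_\varepsilon)\subset\overline B_{3r/4}(x)$, divide by $L$, and let $\varepsilon\to0$. This gives the lower bound in

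$$
c\,r^{n-2}\le\mu(B_r(x))\le C\,r^{n-2}. \tag{18}
$$

The upper bound follows from (10) with $R=r_0$. In particular, $\operatorname{spt}\mu=\Sigma$.

By (18), a maximal disjoint family of balls of radius $r$ centred on $\Sigma$ has at most $Cr^{2-n}$ members. The doubled balls cover $\Sigma$. Letting $r\to0$ gives $\mathcal H^{n-2}(\Sigma)<\infty$.

**Step 4: rectifiability.** By (18), $\mu$ is doubling on its support. So $\mu$-almost every $x\in\Sigma$ is a Lebesgue point of $P$ at which $P(x)\le I$ and $\operatorname{tr}P(x)\ge n-2$. Fix such a point and use normal coordinates there.

By (18), the measures $S\mapsto r^{2-n}\mu(rS)$ converge, along a sequence $r\to0$, to a Radon measure $\sigma$ on $\mathbb R^n$. It satisfies $\sigma(\overline B_s(0))\ge cs^{n-2}$ for all $s>0$. In (17) take $X(y)=r\varphi(y/r)\xi$, with $\varphi\in C_c^\infty(\mathbb R^n)$ and $\xi\in\mathbb R^n$. Multiplying by $r^{2-n}$ and passing to the limit gives

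$$
\int\langle P(x)\xi,\nabla\varphi\rangle\,d\sigma=0 .
$$

Thus $\sigma$ is invariant under translations along the image of $P(x)$.

Let $\ell$ be the rank of $P(x)$. For small $s$, the unit ball contains at least $cs^{-\ell}$ disjoint translates of $\overline B_s(0)$ along this image. Hence $\sigma(B_1)\ge cs^{n-2-\ell}$, and so $\ell\le n-2$. But the eigenvalues of $P(x)$ are at most $1$ and their sum is at least $n-2$. Therefore $P(x)$ is the orthogonal projection onto an $(n-2)$-plane.

It follows that $V=\mu\otimes\delta_{\operatorname{im}P(x)}$ is an $(n-2)$-varifold with weight $\mu$. It is stationary by (17) and has positive density by (18). By Allard's theorem it is rectifiable. ∎

The proof also shows that $L^{-1}T\,\mathrm{vol}_g$ converges to $\mu$ times the projection onto the tangent planes of $V$. This is the more detailed form of the theorem given in [CDO].

## 6. Compactness in Coulomb gauge

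The compactness theorem of [CDO] follows from the same estimates.

**Theorem 8.** *In Theorem 1, suppose also that $A_\varepsilon=d^*\psi_\varepsilon+\zeta_\varepsilon$, where the forms $\zeta_\varepsilon$ are harmonic and uniformly bounded. Along a further subsequence, $u_\varepsilon\to u_*$ in $W^{1,q}$ and $A_\varepsilon\to A_*$ in $W^{2,q}$ for all $1\le q<\frac n{n-1}$. The limit is smooth outside $\operatorname{spt}\mu$. It satisfies $|u_*|=1$ almost everywhere and $d^*F_{A_*}=j(u_*,A_*)$ on $M$.*

*Proof.* By a diagonal argument we may fix $1<q<\frac n{n-1}$. Define $s\in(2,\infty)$ by $\frac1s=\frac1q-\frac12$. Since $0\le w\le1$ and $\int w^2\le C\varepsilon^2L$,

$$
\|\beta\|_q\le C\|wDu\|_q\le C(\varepsilon^2L)^{1/s}L^{1/2}\to0 .
$$

The embedding $L^1\subset W^{-1,q}$ is compact, because the conjugate exponent of $q$ exceeds $n$. By (15) and Corollary 7, a subsequence of $F$ therefore converges in $W^{1,q}$ to some $F_*$. Hence $j\to j_*:=d^*F_*$ in $L^q$. Since $Q(A-\zeta)=F-F_0$ and the harmonic forms have finite dimension, a further subsequence satisfies $A\to A_*$ in $W^{2,q}$. Thus $F_{A_*}=F_*$.

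Next, $dw\to0$ in $L^q$. Indeed, testing (2) with $\min\{w,\sqrt\varepsilon\}$ gives

$$
\int_{\{w<\sqrt\varepsilon\}}|dw|^2\le C\sqrt\varepsilon\,L .
$$

The set $\{w\ge\sqrt\varepsilon\}$ has volume at most $C\varepsilon L$. By Hölder's inequality, the $L^q$ norm of $dw$ on it is at most $C(\varepsilon L)^{1/s}L^{1/2}$.

By (3),

$$
D_0u-i(j+A)u=wDu-\tfrac12\,dw\,u\longrightarrow0\quad\text{in }L^q .
$$

So $u$ is bounded in $W^{1,q}$, and a subsequence converges almost everywhere to a section $u_*$. Since $w\to0$ in $L^2$, we have $|u_*|=1$. Dominated convergence gives $(j+A)u\to(j_*+A_*)u_*$ in $L^q$. Hence $u\to u_*$ in $W^{1,q}$, and

$$
D_0u_*=i(j_*+A_*)u_* . \tag{19}
$$

In particular, $j(u_*,A_*)=j_*=d^*F_{A_*}$.

Finally, $\omega$ vanishes on each compact subset of $M\setminus\Sigma$ for small $\varepsilon$. By (15), $(Q^2+1)F_*=0$ on $M\setminus\Sigma$, so $F_*$ and $j_*$ are smooth there. So is $A_*$, because $QA_*=F_*-F_0$. Differentiating (19) repeatedly shows that $u_*$ is smooth there too. ∎
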